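\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\E{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\cH{{\mathcal H}}
\def\cE{{\mathcal E}}
\def\cJ{{\mathcal J}}
\def\ba{{\mathbf a}}
\def\eps{\epsilon}

\begin{document}

\title[Finite and infinite pullback measures]
{Finite and Infinite Pullback Measures in Supersymmetric Quantum Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weitsman attached measures to three supersymmetric field theories by pulling
back white noise. He proved that the measure is finite for the
Wess-Zumino-Novikov-Witten model, and conjectured the same for the other two
theories. We settle both finiteness conjectures.

For three-dimensional gauge theory the conjecture is false. On an infinite
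family of Seifert manifolds, all but one of them rational homology spheres,
the measure $\mu_{M,SU(2)}^{s,t,A_0}$ has infinite mass for every irreducible
flat connection $A_0$, almost every length of the fibres, every large $s$ and
every $t$. The proof constructs stretched-exponentially many flat connections
in Coulomb gauge at a given frequency. For the Wess-Zumino-Landau-Ginzburg
model the conjecture is true for every $t$, and the phase of the determinant
has the conjectured integral $\deg P-1$.
\end{abstract}
\maketitle

\section{Introduction}

Many supersymmetric path integrals are, formally, pullbacks of a Gaussian by a
nonlinear elliptic operator $\Phi$. Weitsman \cite{W} turned this observation
into a definition. He replaces $\Phi$ by $(1-\Delta)^s\Phi$, and transports
white noise of amplitude $t^{-1}$ through the local inverses of this map. The
result is a $\sigma$-finite measure. The partition function should be the
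integral of a function of modulus one, the phase of a determinant, so it exists
only if the measure is finite. Finiteness is proved in \cite[Theorem 4]{W} for
the Wess-Zumino-Novikov-Witten model, where $\Phi$ is injective. It is
conjectured, for large $t$, for the Wess-Zumino-Landau-Ginzburg model and for
three-dimensional gauge theory \cite[Conjectures 3.9 and 3.17]{W}.\footnote{We
use the numbering of the arXiv version of \cite{W}.} In this paper we decide
these two cases.

\subsection{A finite dimensional analog}
For a map $f:\R^N\to\R^N$ the mass of the pullback measure is the mean number
of solutions of $f(v)=\eta$, where $\eta$ is Gaussian. This can be far larger
than the degree. The map with components $v_j^3-v_j$ has degree one, while each
small $\eta$ has $3^N$ preimages. In infinite dimensions, finiteness therefore
depends on a competition. A region in which $N$ modes behave nonlinearly may
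hold about $e^N$ solutions, and one must compare this with the probability that
the noise reaches the image of that region. For the Landau-Ginzburg model such
regions are reached only by large noise, and the Gaussian tail wins. In gauge
theory we will find such regions over arbitrarily small noise.

\subsection{Three-dimensional gauge theory}
Let $M$ be a closed oriented Riemannian three-manifold and $A_0$ a flat
connection on the trivial $SU(2)$ bundle. For a one-form $a$ and a function
$\phi$ with values in $\mathfrak{su}(2)$, put $A=A_0+a$ and
\begin{equation}\label{gauge}
\Phi(a,\phi)=(d_{A_0}^*a,\ *F_A+d_A\phi).
\end{equation}
We regard $\Phi$ as a map of Sobolev spaces $H_{r+1}\to H_r$, where
$1/2<r<2s-3/2$. Up to a sign and Hodge stars, which preserve white noise,
$(1-\Delta_{A_0})^s\Phi$ is the map that defines $\mu_{M,SU(2)}^{s,t,A_0}$
in \cite{W}.

Let $\T=\R^2/2\pi\Z^2$. For $b\in\Z$ let $M_b$ be the oriented Seifert manifold
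over $\T/\pm1$, the sphere with four cone points of order two, with
\begin{equation}\label{pi}
\pi_1(M_b)=\langle\gamma_0,\dots,\gamma_4\mid
\gamma_1^2=\dots=\gamma_4^2=\gamma_0,\
\gamma_1\gamma_2\gamma_3\gamma_4=\gamma_0^b\rangle .
\end{equation}
The manifold $M_2$ is the mapping torus of $-1:\T\to\T$, and the others are
rational homology spheres. The fibres are the orbits of a circle action with
generator $\partial_\theta$. Fix an invariant one-form $\vartheta$ with
$\vartheta(\partial_\theta)=1$, and let
$g_L=dx_1^2+dx_2^2+L^2\vartheta^2$.

\begin{Theorem}\label{infinite}
There is an absolute constant $s_0$ with the following property. Let $A_0$ be
any irreducible flat $SU(2)$ connection on $M=M_b$. Then for almost every
$L>0$, the measures defined by the metric $g_L$ satisfy
$$\mu_{M,SU(2)}^{s,t,A_0}(1)=\infty
\qquad\text{for all }s\ge s_0\text{ and all }t>0.$$
\end{Theorem}

Every $M_b$ carries such connections, so Conjecture 3.17 of \cite{W} is false.
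If $A_0$ is reducible, then $d_{A_0}^*$ is not onto and the measure is zero.
Our connections $A_0$ are not isolated, and the theorem leaves open the
conjecture of \cite{W} on the Casson invariant; see Section \ref{concl}.

\subsection{Wess-Zumino-Landau-Ginzburg models}
Let $\Sigma$ be a complex torus of dimension one with a K\"ahler metric and
flat coordinate $z$, and let $\partial=\partial/\partial z$. For a polynomial
$P$, the measure $\mu_P^{s,t}$ is defined by
\begin{equation}\label{lg}
\Phi(\phi)=\partial\phi+\overline{P'(\phi)},\qquad
\Phi:H_{r+1}\to H_r,\quad 0<r<2s-1.
\end{equation}
Let $\phi_0$ be a constant with $P''(\phi_0)\ne0$. At a regular point $\phi$,
let $\Psi(\phi_0,\phi)$ be the phase of the regularized determinant
$\det_3(\Phi'(\phi_0)^{-1}\Phi'(\phi))$. The derivative
$\Phi'(\phi)h=\partial h+\overline{P''(\phi)h}$ is only real linear, so this is
the determinant of an operator on a real Hilbert space.

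\begin{Theorem}\label{finite}
Let $n=\deg P\ge2$, $s>1/2$ and $t>0$. Then $\mu_P^{s,t}$ is finite; indeed
$\exp(c\|\phi\|_\infty^{2n-2})$ is integrable for some $c>0$. Moreover
$$\mu_P^{s,t}(\Psi(\phi_0,\cdot))=n-1.$$
\end{Theorem}

This proves Conjectures 3.9 and 3.11 of \cite{W}, without the restriction to
large $t$. (If $n\le1$ there are no regular points and the measure is zero.)

\subsection{Earlier work and outline of the paper}
The map (\ref{lg}) is the Nicolai map of the $N=2$ Wess-Zumino model
\cite{N,PS}. The principle that its signed number of preimages is the Witten
index is familiar in physics \cite{CG}, and underlies simulations such as
\cite{KK}. Getzler \cite{Ge} proved a degree formula of this kind in one
dimension. Jaffe, Lesniewski and Weitsman \cite{JLW} computed the index of the
two-dimensional model by Hamiltonian methods.

The divergence in Theorem \ref{infinite} comes from the Gribov ambiguity
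\cite{Gr,Si}. Constant abelian Gribov copies on tori are classical \cite{vB},
and copies have been enumerated on small lattices \cite{HMS}. The existence of
infinitely many copies is not enough for our purpose, since a copy of high
frequency may survive the noise with very small probability. Flat connections
in Coulomb gauge are twisted harmonic maps to $S^3$, which on tori have been
studied through spectral curves \cite{Hi,Ca}. We need quantitative control as
the number of modes grows, and use Fourier series instead. The idea of choosing
modes that have no resonances comes from work on the nonlinear Schr\"odinger
equation, for example \cite{GXY}. Our averaging over $L$ is a form of Wegner's
argument \cite{We}.

Section 2 expresses the measures as mean numbers of solutions. Section 3 proves
Theorem \ref{finite}. In Section 4 we construct $\exp(cK^{1/100})$ flat
connections in Coulomb gauge of frequency $K$. In Section 5 we bound from below
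the mass near these connections, and prove Theorem \ref{infinite}. Sections 4
and 5 do not depend on Section 3.

\section{Pullback measures and random equations}

All vector spaces are regarded as real. For sections of a Euclidean vector
bundle over a closed manifold we write
$\|f\|_k=\|(1-\Delta)^{k/2}f\|_{L^2}$, and $\|f\|_\infty$ for the supremum norm.
Let $f_j$ be an orthonormal basis of eigensections of $-\Delta$, with
eigenvalues $\lambda_j$. Let $g_j$ be independent standard normal variables, and
put
$$\eta=t^{-1}\sum_j(1+\lambda_j)^{-s}g_jf_j .$$
Thus $(1-\Delta)^s\eta$ is the scaled white noise of \cite{W}.

Call $x$ \emph{regular} if $\Phi'(x)$ is invertible. The pullback measure $\mu$
is carried by the regular points. If $U$ is a Borel subset of an open set on
which $\Phi$ is a diffeomorphism, then $\mu(U)=\Pr(\eta\in\Phi(U))$ by
definition. Partitioning the regular points into countably many such sets gives
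\begin{equation}\label{count}
\mu(f)=\E\sum_{x\text{ regular},\ \Phi(x)=\eta}f(x)
\end{equation}
whenever $f$ is nonnegative or integrable.

\begin{Proposition}\label{slice}
Let $E$ be a space of smooth sections of finite dimension $N$. Then
$\eta=\eta'+\eta_E$, where $\eta'$ and $\eta_E\in E$ are independent centred
Gaussian variables. With respect to the Lebesgue measure given by the $L^2$
norm, $\eta_E$ has density $Z_E\exp(-t^2\|e\|_{2s}^2/2)$, where
$$1\le(\sqrt{2\pi}/t)\,Z_E^{1/N}\le\sup_{0\ne e\in E}\|e\|_{2s}/\|e\|_0 .$$
For the supremum norm and for each Sobolev norm,
$\Pr(\|\eta'\|\le\rho)\ge\Pr(\|\eta\|\le\rho)$.
\end{Proposition}

\begin{proof}
The Cameron-Martin norm of $\eta$ is $t\|\cdot\|_{2s}$. Expand $\eta$ in an
orthonormal basis for this norm that begins with a basis of $E$. The last
assertion follows by averaging Anderson's inequality
$\Pr(\|\eta'+e\|\le\rho)\le\Pr(\|\eta'\|\le\rho)$ over $e$; see \cite{Bo}.
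\end{proof}

\begin{Proposition}\label{small}
In dimension three, if $s\ge2$ and $0<\delta<1/2$, then
$$\log\Pr(\|\eta\|_2\le\delta)\ge-C\delta^{-6/(4s-7)}\log(1/\delta),$$
with $C$ independent of $\delta$.
\end{Proposition}

\begin{proof}
By Weyl's law $\|\eta\|_2^2\le C\sum_j j^{-4(s-1)/3}g_j^2$. Let
$N=\lceil C'\delta^{-6/(4s-7)}\rceil$ with $C'$ large. By Markov's inequality
the terms with $j>N$ contribute at most $\delta^2/2$ with probability at least
$1/2$. The other terms contribute at most $\delta^2/2$ if $|g_j|\le c\delta$
for all $j\le N$. This independent event has probability at least
$(c'\delta)^N$.
\end{proof}

\section{Wess-Zumino-Landau-Ginzburg models}

In this section $\Phi$ is the map (\ref{lg}), and $\|\cdot\|$ is the $L^2$ norm
of the flat metric, which is equivalent to $\|\cdot\|_0$. Constants may depend
on $\Sigma,P,s,t$. Since $P'(\phi)\partial\phi=\partial P(\phi)$ has integral
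zero,
\begin{equation}\label{energy}
\|\Phi(\phi)\|^2=\|\partial\phi\|^2+\|P'(\phi)\|^2 .
\end{equation}
In particular the operator $h\mapsto\partial h+\overline{\beta h}$, which has
index zero, is invertible for each constant $\beta\ne0$.

\subsection{An a priori bound}
\begin{Proposition}\label{sup}
For $\phi\in H_{r+1}$ we have
$\|\phi\|_\infty^{n-1}\le C(1+\|\Phi(\phi)\|_\infty)$.
\end{Proposition}

\begin{proof}
For $n=2$ this follows from the invertibility just noted and the elliptic
estimate in $W^{1,3}$. Let $n\ge3$, and suppose the bound fails. Then there are
$\phi_j$ and $z_j$ with $m_j=|\phi_j(z_j)|=\|\phi_j\|_\infty\to\infty$ and
$\|\Phi(\phi_j)\|_\infty=o(m_j^{n-1})$. The functions
$m_j^{-1}\phi_j(z_j+m_j^{2-n}z)$ on $\C$ are uniformly bounded, as are their
$\partial$ derivatives. By interior estimates a subsequence converges locally
uniformly. The limit $f$ is smooth and satisfies
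$$|f(0)|=1,\qquad\partial f+\overline{n\beta f^{n-1}}=0,$$
where $\beta$ is the leading coefficient of $P$. Hence
$\partial(\beta f^n)=-n^2|\beta|^2|f|^{2n-2}$. Let $k=(2n-2)/(n-2)$ and let
$\zeta\ge0$ be a cutoff function. Integration by parts and H\"older's inequality
give
$$\int\zeta^k|f|^{2n-2}\le C\int\zeta^{k-1}|\nabla\zeta||f|^n
\le C\|\nabla\zeta\|_{L^k}\Big(\int\zeta^k|f|^{2n-2}\Big)^{1-1/k}.$$
Since $k>2$, we can let $\zeta\to1$ with $\|\nabla\zeta\|_{L^k}\to0$. So $f=0$,
a contradiction.
\end{proof}

\subsection{Finiteness of the measure}
Let $\rho\ge2$ and $X_\rho=\{\phi:\|\Phi(\phi)\|_\infty\le2\rho\}$. Put
$\kappa=(n-2)/(n-1)$. By Proposition \ref{sup}, for
$\phi_1,\phi_2\in X_\rho$ we have
$$|P'(\phi_1)-P'(\phi_2)|\le B|\phi_1-\phi_2|,\qquad B=C\rho^\kappa .$$
Let $E$ be the span of the Fourier modes on which the eigenvalue of $\partial$
has modulus at most $2B$, and let $\Pi$ be the Fourier projection onto $E$. Then
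$N=\dim E\le C\rho^{2\kappa}$.

Suppose that $\Phi(\phi_1)-\Phi(\phi_2)\in E$, and let $h=\phi_1-\phi_2$. Then
$$2B\|(1-\Pi)h\|\le\|(1-\Pi)\partial h\|\le B\|h\|.$$
So $\|h\|\le2\|\Pi h\|$, and
$$\|\Phi(\phi_1)-\Phi(\phi_2)\|\le2B\|\Pi h\|+B\|h\|\le4B\|\Pi h\| .$$
Thus for any $\eta'$, the projection $\Pi$ is injective on
$X_\rho\cap\Phi^{-1}(\eta'+E)$. Its image lies in a ball of radius $C\rho$, and
on this image $\Pi\phi\mapsto\Phi(\phi)-\eta'$ is $4B$-Lipschitz. By the area
formula,
\begin{equation}\label{area}
\int_E\#\{\phi\in X_\rho:\Phi(\phi)=\eta'+e\}\,de\le(CB\rho)^N .
\end{equation}
Now use Proposition \ref{slice}, in which $Z_E\le\rho^{CN}$. Together with
(\ref{count}) and (\ref{area}) it shows that $X_\rho$ has finite measure.

If $\|\eta\|_\infty>\rho$, then $\|\eta'\|_\infty>\rho/2$ or
$\|\eta_E\|_\infty>\rho/2$. Since $s>1/2$, the field $\eta$ is almost surely
continuous. So the first event has probability at most $Ce^{-c\rho^2}$, by
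Fernique's theorem \cite{Bo} and Proposition \ref{slice}. In the second case
$\|\eta_E\|_{2s}\ge c\rho$ by the Sobolev inequality, and there the density of
$\eta_E$ is at most $Z_Ee^{-c\rho^2}$. Applying (\ref{area}) in both cases,
$$\mu_P^{s,t}\{\rho<\|\Phi(\phi)\|_\infty\le2\rho\}
\le\exp(C\rho^{2\kappa}\log\rho-c\rho^2).$$
As $\kappa<1$, summation over $\rho=2^j$ shows that
$\exp(c'\|\Phi(\phi)\|_\infty^2)$ is integrable for small $c'$. With
Proposition \ref{sup}, this proves the first part of Theorem \ref{finite}.

\subsection{The phase of the determinant}
Almost surely $\eta$ is a regular value of $\Phi$. Indeed, each point has a
neighborhood $U$ on which $\Phi$ is transverse to the translates of some finite
dimensional space $E$ of smooth functions. Apply Sard's theorem to $\Phi$ on the
smooth manifold $U\cap\Phi^{-1}(\eta'+E)$, which has the same dimension as $E$,
and use Proposition \ref{slice}. Countably many such $U$ cover $H_{r+1}$.

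Write $\Phi'(\phi_0)^{-1}\Phi'(\phi)=1+Q$. In terms of the eigenvalues $z_j$ of
the complexification of $Q$, counted with algebraic multiplicity, we have
\cite{Sim}
$${\det}_3(1+Q)=\prod_j(1+z_j)e^{-z_j+z_j^2/2}.$$
The nonreal eigenvalues occur in conjugate pairs. So
$\Psi(\phi_0,\phi)=(-1)^m$, where $m$ is the number of $z_j$ in $(-\infty,-1)$.
This is the Leray-Schauder index \cite{De} at $\phi$ of
$\Phi'(\phi_0)^{-1}\Phi$, a compact perturbation of the identity of $H_{r+1}$.

Proposition \ref{sup}, the product estimate
$\|P'(\phi)\|_r\le C(\|\phi\|_\infty)(1+\|\phi\|_r)$, ellipticity and
interpolation show that the preimage of a bounded subset of $H_r\cap L^\infty$
is bounded in $H_{r+1}$. By homotopy invariance of the degree, the sum
$\sum_{\Phi(\phi)=y}\Psi(\phi_0,\phi)$ is the same for all regular values
$y\in H_r\cap L^\infty$. Take for $y$ a constant such that $P'-\bar y$ has
simple roots. By (\ref{energy}), applied to the polynomial $P(w)-\bar yw$, the
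solutions are these $n-1$ constants. At each of them the derivative has the form
$h\mapsto\partial h+\overline{\beta h}$ with $\beta\ne0$. These operators form a
connected family of isomorphisms containing $\Phi'(\phi_0)$, so each index is
$+1$. The sum is therefore $n-1$, and (\ref{count}) completes the proof of
Theorem \ref{finite}.\qed

\section{Flat connections in Coulomb gauge}

\subsection{Reduction to the torus}
Consider an irreducible representation of (\ref{pi}) in the unit quaternions.
The central element $\gamma_0$ goes to $\pm1$. It goes to $-1$, since otherwise
every $\gamma_j$ would go to $\pm1$. So the images of $\gamma_1,\dots,\gamma_4$
are imaginary. The product of the first three is imaginary as well, which means
that these three are coplanar; the fourth then lies in the same plane.
Conversely, three coplanar unit imaginary quaternions which are not collinear
define an irreducible representation.

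Identify $\mathfrak{su}(2)$ with $\C\oplus\R$, with $\C$ the plane just found and
$$[(w,y),(w',y')]=(i(yw'-y'w),\ {\rm Im}(\bar ww')).$$
(Rescaling the inner product only changes $t$.) The flat adjoint bundle of $A_0$
is then pulled back from $\T/\pm1$. Its sections over $\T$ are pairs
$f=(f_\C,f_\R)$, where $f_\R$ is periodic and $f_\C$ has Fourier frequencies in
$$\Lambda=\alpha+\Z^2,\qquad\text{for some }\alpha\in\R^2\setminus\Z^2 .$$
In this description $d_{A_0}=d$. The involution takes $f$ to
$(\overline{f_\C(-x)},-f_\R(-x))$. We call a section or a form \emph{even} if
it is invariant, and \emph{odd} if it changes sign. Even forms on $\T$ define
forms on $M$. The section $T=(0,1)$ is odd. We give $\T$ total mass one, write
$\star$ for its Hodge star, and write $\langle f\rangle$ for the mean of $f_\R$.
The space of harmonic one-forms on $\T$ is
$$\cH=\{(p\cdot dx)\,T:p\in\R^2\},$$
which we identify with $\R^2$.

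The even one-forms with $d^*a=0$ are
\begin{equation}\label{ansatz}
a=(p\cdot dx)\,T+\star d(\psi,\chi),
\end{equation}
where $\psi$ has \emph{real} Fourier coefficients and $\chi(-x)=-\chi(x)$. Put
$\{f,g\}=\partial_1f\partial_2g-\partial_2f\partial_1g$. Then
\begin{equation}\label{curv}
\star F_A=\Big(\Delta\psi+ip\cdot\nabla\psi+i\{\chi,\psi\},\quad
\Delta\chi+\frac1{2i}\{\bar\psi,\psi\}\Big).
\end{equation}

Let $D$ be a large integer and set
$$K=D^{100}.$$
Constants $c,C$ may depend on $M,\vartheta,L,A_0$, but not on $D$ or on the
signs $\sigma$ introduced below. In a factor $K^{O(1)}$ the exponent is an
absolute constant, except that in a bound for a general norm $\|\cdot\|_k$ it
may depend on $k$. All estimates are asserted for $D$ sufficiently large.

Write $\psi=K^{-1}\sum_{\nu\in\Lambda}v_\nu e^{i\nu\cdot x}$ with $v_\nu$ real,
and put $\eps_\nu(p)=|\nu|^2+p\cdot\nu$. The second component of (\ref{curv})
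vanishes when
\begin{equation}\label{chi}
\chi=\frac1{2iK^2}\sum_{\mu\ne\mu'}\frac{\mu\wedge\mu'}{|\mu'-\mu|^2}
v_\mu v_{\mu'}e^{i(\mu'-\mu)\cdot x}.
\end{equation}
The first component then has Fourier coefficients $-K^{-1}\cE_\nu(v)$, where
\begin{equation}\label{cubic}
\cE_\nu(v)=\eps_\nu(p)v_\nu+\frac1{2K^2}\sum_{\nu-\nu'=\mu'-\mu\ne0}
\frac{(\mu\wedge\mu')(\nu\wedge\nu')}{|\nu-\nu'|^2}v_\mu v_{\mu'}v_{\nu'} .
\end{equation}
Let $\|v\|_*=\sum(1+|\nu|/K)|v_\nu|$. The fraction inside the sum in
(\ref{cubic}) has modulus at most $|\mu||\nu'|$. So the cubic term comes from a
trilinear map of norm at most one from $\|\cdot\|_*$ to $\ell^1$. Similarly
\begin{equation}\label{supb}
\|d\psi\|_\infty\le\|v\|_*,\qquad\|d\chi\|_\infty\le\|v\|_*^2/K .
\end{equation}

\subsection{Lattice points near a circle}
For $q\in\R^2$ the equation $\eps_\nu(q)=0$ defines a circle through the origin.
Let $$R=\{\nu\in\Lambda:|\eps_\nu(q)|\le D^{20}\}.$$
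If $K\le|q|\le3K$, then $|\nu|\le4K$ on $R$. Write $q^\perp=(-q_2,q_1)$. In the
identity
$$\eps_\nu(q)\mu-\eps_\mu(q)\nu=(|\nu|^2\mu-|\mu|^2\nu)+(\nu\wedge\mu)q^\perp$$
the first term on the right has length $|\nu||\mu||\nu-\mu|$. Hence
\begin{equation}\label{circle}
\big|\,|q||\nu\wedge\mu|-|\nu||\mu||\nu-\mu|\,\big|\le8KD^{20}
\qquad(\nu,\mu\in R).
\end{equation}
In particular,
\begin{equation}\label{wedge}
|\nu\wedge\mu|\ge cK|\nu-\mu|\qquad
\text{if }\nu,\mu\in R\text{ and }|\nu|,|\mu|\ge K/2 .
\end{equation}

\begin{Proposition}\label{lattice}
There exist $q$ with $K\le|q|\le3K$, and $S\subset R$ with $cD\le|S|\le D$,
such that:
\begin{itemize}
\item[(a)] for $\nu\in S$ we have $-2D\le\eps_\nu(q)\le-D$ and
$|\nu|,|\nu+q|\ge K/2$;
\item[(b)] $|\eps_\nu(q)|\ge1/D$ for all $\nu\in\Lambda$;
\item[(c)] $|\nu+q|\ge c$ and $|\nu+\mu+q|\ge c$ for all $\nu,\mu\in\Lambda$;
\item[(d)] if $\nu_1+\nu_2=\nu_3+\nu_4$, where all $\nu_j$ lie in $R$ and at
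least one lies in $S$, then $\nu_1=\nu_3$ or $\nu_1=\nu_4$.
\end{itemize}
\end{Proposition}

\begin{proof}
Choose $q$ uniformly in $[-2K,0]\times[K,2K]$. Let $\Omega$ consist of the
points of $\Lambda$ within $K/100$ of $(K,0)$. They satisfy
$|\nu|,|\nu+q|\ge K/2$. Let $X$ be the number of $\nu\in\Omega$ with
$\eps_\nu(q)\in[-2D,-D]$. Integrating first in $q_1$, we see that each $\nu$ has
this property with probability comparable to $D/K^2$. So $cD\le\E X\le CD$.

The map $q\mapsto(\eps_\nu(q),\eps_\mu(q))$ has Jacobian $|\nu\wedge\mu|$. By
(\ref{wedge}), for distinct $\nu,\mu$ of length at least $K/2$ and for
$h\le D^{20}$,
\begin{equation}\label{pair}
\Pr\big(|\eps_\nu(q)|\le h,\ |\eps_\mu(q)|\le h\big)
\le\frac{Ch^2}{K^3|\nu-\mu|}.
\end{equation}
Summing over $\Omega\times\Omega$ with $h=2D$ gives $\E X^2\le CD^2$. By the
Paley-Zygmund inequality, $X\ge cD$ with probability at least some $c_1>0$.

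We now discard three events. First, $|\eps_\nu(q)|<1/D$ has probability at most
$C/(DK|\nu|)$, and is impossible for $|\nu|>4K$. So (b) fails with probability
at most $C/D$. Second, (c) fails with probability at most $Cc^2$, which is less
than $c_1/2$ if the constant in (c) is small. Third, by (\ref{pair}), the
probability that some $\nu\in\Omega\cap R$ lies within $K^{1/2}$ of another point
of $R$ is at most $CD^{40}K^{-1/2}=CD^{-10}$. Fix $q$ outside these events with
$X\ge cD$, and let $S$ consist of $\min(X,D)$ of the points counted by $X$.

It remains to prove (d). Put
$$u=\nu_1-\nu_3=\nu_4-\nu_2,\qquad u'=\nu_1-\nu_4=\nu_3-\nu_2,\qquad
w=\nu_1+\nu_2+q .$$
If $u$ and $u'$ are nonzero, both are longer than $K^{1/2}$, because one of the
$\nu_j$ is in $S$. Also $|w|\ge c$. With $\eps_j=\eps_{\nu_j}(q)$ we have
$$w\cdot(u'+u)=\eps_1-\eps_2,\quad w\cdot(u'-u)=\eps_3-\eps_4,\quad
2u\cdot u'=\eps_1+\eps_2-\eps_3-\eps_4 .$$
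So the unit vectors along $u,u',w$ have pairwise inner products $O(D^{-30})$.
This is impossible in the plane.
\end{proof}

Fix such $q$ and $S$ for each large $D$, independently of $L$. Define
$$m=\sum_{\mu\in S}\frac{|\eps_\mu(q)|}{|\mu|^2}=O(D^2/K^2),\qquad
p_0=(1-m)q,$$
so that
\begin{equation}\label{shift}
\eps_\nu(p_0)=m|\nu|^2+(1-m)\eps_\nu(q).
\end{equation}

\subsection{A solution for each choice of signs}
Let $\ell_\nu=|\nu|^2/(\sqrt2K|q|)$, which is comparable to one on $S$. For
$\sigma\in\{\pm1\}^S$ define a sequence $v^0$, supported on $S$, by
$$\ell_\nu v^0_\nu=\kappa_\nu:=\sigma_\nu|\eps_\nu(q)|^{1/2}.$$
Its nonzero entries have size comparable to $D^{1/2}$, and
$\|v^0\|_*\le CD^{3/2}$.

\begin{Proposition}\label{solve}
Let $p=p_0$. For each $\sigma$ there is a real sequence $v$ with $\cE(v)=0$ and
$\|v-v^0\|_*\le D^{-10}$. For every real $\dot v$ with $\|\dot v\|_*<\infty$,
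\begin{equation}\label{inv2}
\|\dot v\|_*\le CD\|\cE'(v)\dot v\|_{\ell^1}.
\end{equation}
\end{Proposition}

\begin{proof}
Suppose that $\nu\in R$ and that $v$ is supported in $R$. By (d), a term of
(\ref{cubic}) having one of its four indices in $S$ has $\mu'=\nu$ and
$\nu'=\mu$. Thus, up to terms which are cubic in the restriction of $v$ to
$R\setminus S$,
\begin{equation}\label{normal}
\cE_\nu(v)=\Big(\eps_\nu(p_0)-\sum_{\mu\ne\nu}V_{\nu\mu}v_\mu^2\Big)v_\nu,
\qquad V_{\nu\mu}=\frac{(\nu\wedge\mu)^2}{2K^2|\nu-\mu|^2}.
\end{equation}
By (\ref{circle}), $V_{\nu\mu}=\ell_\nu\ell_\mu+O(D^{-80})$. Moreover
$\ell_\nu\sum_\mu\ell_\mu(v^0_\mu)^2=m|\nu|^2$. So by (\ref{shift}), the bracket
in (\ref{normal}) takes at $v^0$ the value
$$\eps_\nu(q)+(\ell_\nu v^0_\nu)^2+O(D^{-78}).$$
This is $O(D^{-78})$ on $S$, and $\eps_\nu(q)+O(D^{-78})$ on $R\setminus S$.

Let $B$ be the $R\times R$ block of $\cE'(v^0)$. Up to $O(D^{-78})$ in the
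$\ell^1$ operator norm, $B$ is the direct sum of the diagonal matrix
$\eps_\nu(q)$ on $R\setminus S$ and the matrix
$2\kappa_\nu(\delta_{\nu\mu}-1)\kappa_\mu$ on $S$. The matrix
$\delta_{\nu\mu}-1$ has inverse $\delta_{\nu\mu}-1/(|S|-1)$, of norm at most
three. By (a) and (b), $\|B^{-1}\|\le CD$.

For $\nu\notin R$ we have $|\eps_\nu(p_0)|\ge cD^{20}(1+|\nu|/K)$. Indeed
$\eps_\nu(p_0)-\eps_\nu(q)=O(D^2)$ if $|\nu|\le6K$, and
$\eps_\nu(p_0)\ge|\nu|^2/2$ otherwise. Let $G$ act by $B^{-1}$ on $R$ and by
$\eps_\nu(p_0)^{-1}$ off $R$. Use the norm
$$|||v|||=\|v|_R\|_*+D^5\|v|_{\Lambda\setminus R}\|_* .$$
As maps from $\ell^1$ to this norm, the two blocks of $G$ have norms at most
$CD$ and $CD^{-15}$. The map $\Gamma(v)=v-G\cE(v)$ is a continuous polynomial
map in this norm, since the linear terms cancel off $R$. The cubic part of $\cE$
has norm $O(D^{9/2})$ at $v^0$, and its derivative has norm $O(D^3)$. Therefore
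\begin{align*}
|||\Gamma(v^0)-v^0|||&\le CD\cdot D^{-78}D^{3/2}+CD^{-15}D^{9/2}
\le CD^{-21/2},\\
|||\Gamma'(v^0)|||&\le CD\cdot D^3D^{-5}+CD^{-15}D^3\le C/D .
\end{align*}
On the ball of radius $D^{-10}$ about $v^0$, the derivative $\Gamma'$ varies by
at most $CD\cdot D^{3/2}D^{-10}$. So $\Gamma$ is a contraction of this ball. Let
$v$ be its fixed point. Then $\cE(v)=0$, and (\ref{inv2}) follows from
$G\cE'(v)=1-\Gamma'(v)$.
\end{proof}

Let $a_\sigma$ be the one-form (\ref{ansatz}) given by this solution. The
connection $A_\sigma=A_0+a_\sigma$ is flat, $d^*a_\sigma=0$, and
$\|a_\sigma\|_\infty\le CK$. Elliptic bootstrapping shows that $a_\sigma$ is
smooth, with
\begin{equation}\label{smooth}
\|a_\sigma\|_k\le K^{O(1)}\qquad\text{for each }k.
\end{equation}
Different choices of $\sigma$ give forms at $L^2$ distance at least $cD^{1/2}$.

\subsection{Parallel sections}
\begin{Proposition}\label{parallel}
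Let $a$ be a smooth even one-form on $\T$ with
$\|a-a_\sigma\|_\infty\le D^{-10}$, such that $A=A_0+a$ is flat. Every section
$f$ over $\T$ satisfies
\begin{equation}\label{poincare}
\|f-\langle f\rangle T\|_0\le C\|d_Af\|_0+CD^{-10}\|f\|_0 .
\end{equation}
There is a unique section $\tau$ with $d_A\tau=0$ and $\langle\tau\rangle=1$. It
is odd, and its length is a constant in $[1,2]$. For $\nu\in S$ the Fourier
coefficient of $\tau_\C$ at $\nu$ has modulus at least $1/K$.
\end{Proposition}

\begin{proof}
Let $\nabla$ be the connection $d+ip_0\cdot dx$ on the $\C$ component and $d$ on
the $\R$ component. By (c), $\|f-\langle f\rangle T\|_0\le C\|\nabla f\|_0$.
For $\nu\in S$ we have $\nu\cdot(\nu+p_0)=O(D^2)$. So by (a),
$\nu+p_0=r_\nu\nu^\perp+O(D^2/K)$ with $r_\nu$ real and $|r_\nu|\ge c$. Put
$$u=\Big(K^{-1}\sum_{\nu\in S}r_\nu^{-1}v^0_\nu e^{i\nu\cdot x},\ 0\Big).$$
Then $\|u\|_\infty\le CD^{3/2}/K$ and $\|\nabla u\|_\infty\le CD^{3/2}$. By
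(\ref{supb}), uniformly on $\T$,
$$a=(p_0\cdot dx)T+\nabla u+O(D^{-10}).$$
It follows that
$\nabla(f+[u,f])=d_Af+[u,\nabla f]+O(D^{-10}|f|)$. Since
$|\nabla f|\le|d_Af|+CD^{3/2}|f|$, we get
$$|\nabla(f+[u,f])|\le2|d_Af|+CD^{-10}|f|.$$
The inequality for $\nabla$, applied to $f+[u,f]$, now gives (\ref{poincare}).

The bundle over $\T$ is topologically trivial. So the holonomies of $A$ lift to
commuting elements of $SU(2)$, and $A$ has a nonzero parallel section. By
(\ref{poincare}), a parallel section with $\langle f\rangle=0$ vanishes. This
gives existence and uniqueness of $\tau$, and uniqueness shows that $\tau$ is
odd. Also $\|\tau-T\|_0\le CD^{-10}$. The $\C$ component of $d_A\tau=0$
therefore reads
$$\nabla\tau_\C=i\star d\psi+O(D^{-8})\qquad\text{in }L^2 .$$
The coefficient of $\star d\psi$ at $\nu\in S$ has size at least $cD^{1/2}$,
while $|\nu+p_0|\le7K$. This proves the last assertion.
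\end{proof}

\section{The measure in three-dimensional gauge theory}

From now on $\Phi:H_3\to H_2$ is the map (\ref{gauge}) on $(M,g_L)$. We write
$\ba=(a,\phi)$. The points $\ba_\sigma=(a_\sigma,0)$ are zeros of $\Phi$ for
every $L$.

\subsection{The choice of $L$}
The Faddeev-Popov operator $J_\sigma=d^*d_{A_\sigma}$ acts on sections over $M$.
It is self-adjoint because $d^*a_\sigma=0$, and it commutes with the circle
action. Call $\sigma$ \emph{good} if $\|J_\sigma u\|_0\ge K^{-4}\|u\|_0$ for all
$u$ whose average under the circle action is zero.

\begin{Proposition}\label{good}
For almost every $L$, and all sufficiently large $D$, at least half of the
$\sigma$ are good.
\end{Proposition}

\begin{proof}
Restrict $L$ to an interval $[1/\rho,\rho]$. On complexified sections of weight
$k\in\Z$, the eigenvalues of $J_\sigma$ have the form $\lambda+k^2/L^2$ with
$\lambda$ independent of $L$. Since $\|a_\sigma\|_\infty\le CK$,
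\begin{equation}\label{coercive}
J_\sigma\ge\tfrac12d^*d-CK^2 .
\end{equation}
By Weyl's law at $L=\rho$, at most $C_\rho K^3$ of these functions of $L$ ever
take a value below one. Each of them with $k\ne0$ has modulus less than $K^{-4}$
on a set of measure at most $C_\rho K^{-4}$. So a given $\sigma$ fails to be
good on a set of measure at most $C_\rho/K$. By Markov's inequality, more than
half fail only on a set of measure at most $2C_\rho/K$. This is summable in $D$,
and the Borel-Cantelli lemma applies.
\end{proof}

Fix such an $L$ and a good $\sigma$, and write $A=A_\sigma$.

\subsection{The linearized equation}
The point $\ba_\sigma$ is not regular, because $p$ can be varied. Let $\pi$ be
the $L^2$ projection of one-forms onto $\cH$, and define
$$\tilde\Phi:H_3\oplus\cH\to H_2\oplus\cH,\qquad
\tilde\Phi(\ba,h)=(\Phi(\ba)-h,\ \pi a).$$
Here a one-form is regarded as an element of the target of $\Phi$ whose first
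component is zero.

\begin{Proposition}\label{linear}
The derivative of $\tilde\Phi$ at $(\ba_\sigma,0)$ has an inverse of norm at
most $K^{O(1)}$.
\end{Proposition}

\begin{proof}
The derivative is Fredholm of index zero, since $\Phi'(0)$ is elliptic and, with
its components reordered, self-adjoint. Suppose that
\begin{equation}\label{lin}
d^*\dot a=f,\qquad *d_A\dot a+d_A\dot\phi=\omega+\dot h,\qquad
\|f\|_2+\|\omega\|_2+|\pi\dot a|\le1 .
\end{equation}
By (\ref{smooth}) and the elliptic estimate, it suffices to bound the $L^2$
norms of $\dot a,\dot\phi,\dot h$ by $K^{O(1)}$. The even forms $\tau\,dx_j$
are annihilated by $d_A$ and $d_A^*$ on $M$. Hence
\begin{equation}\label{obstr}
\int_M(\omega+\dot h)\cdot\tau\,dx_j=0\qquad(j=1,2),
\end{equation}
where the dot is the pointwise inner product of one-forms. As
$\langle\tau\rangle=1$, this gives $|\dot h|\le C$. Since $A$ is flat,
$*d_A\dot a$ and $d_A\dot\phi$ are orthogonal, so both are bounded in $L^2$. The
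equations commute with the circle action, and we treat separately the part of
average zero and the invariant part.

\emph{The part of average zero.} Here $\partial_\theta$ has a bounded inverse
on $L^2$, so $\|\dot\phi\|_0\le C$. Let $\iota$ be contraction with
$\partial_\theta$. Since $\iota a_\sigma=0$, Cartan's formula gives
$$\dot a=d_Au+a',\qquad u=\partial_\theta^{-1}\iota\dot a,\qquad
a'=\partial_\theta^{-1}\iota\,d_A\dot a .$$
Thus $\|a'\|_0\le C$, and $J_\sigma u=f-d^*a'$ is bounded in $H_{-1}$. By
(\ref{coercive}) there is $\lambda=CK^2$ such that
$Y=(J_\sigma+\lambda)^{-1}:H_{-1}\to H_1$ has norm at most $C$. On sections of
average zero,
$$J_\sigma^{-1}=Y+\lambda Y^2+\lambda^2YJ_\sigma^{-1}Y .$$
As $\sigma$ is good, $\|u\|_1\le K^{O(1)}$, and so $\|\dot a\|_0\le K^{O(1)}$.

\emph{The invariant part.} Here $\dot a=a'+wL\vartheta$, where the one-form $a'$
and the sections $w,\dot\phi$ are even on $\T$. The horizontal part of the second
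equation in (\ref{lin}) is
$$d_A\dot\phi-\star d_Aw=\omega_{\rm hor}+\dot h .$$
The terms on the left are orthogonal, and even sections have
$\langle\cdot\rangle=0$. So (\ref{poincare}) bounds $\dot\phi$ and $w$ in $L^2$.
This system is elliptic, whence $\|w\|_2\le K^{O(1)}$. The remaining equations
prescribe $d^*a'$ and $d_Aa'+wL\,d\vartheta$. They give
$\|d^*a'\|_2+\|d_Aa'\|_2\le K^{O(1)}$.

Take the Hodge decomposition
$a'=\pi a'+du+\star d(\dot\psi,\dot\chi)$ into even forms. The first two terms
are bounded in $H_2$. Hence $g=\star d_A\star d(\dot\psi,\dot\chi)$ has $H_2$
norm at most $K^{O(1)}$, and its Fourier coefficients obey the same bound in
$\ell^1$. Now $g$ is the linearization of (\ref{curv}) at fixed $p$. So
$\dot\chi$ is $\Delta^{-1}g_\R$ plus the linearization of (\ref{chi}), and
$-K^{-1}\cE'(v)\dot v$ is the sequence of Fourier coefficients of
$g_\C-i\{\Delta^{-1}g_\R,\psi\}$. By (\ref{inv2}),
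$\|\dot v\|_*\le K^{O(1)}$. This bounds $d\dot\psi$ and $d\dot\chi$, and hence
$a'$.
\end{proof}

The map $\tilde\Phi$ is quadratic, and its second derivative does not depend on
$D$. By the inverse function theorem it has a smooth local inverse
$(y,p)\mapsto(\ba(y,p),h(y,p))$ on a ball of radius $K^{-O(1)}$ about $(0,p_0)$.
The derivatives of this inverse of orders one to four are bounded by $K^{O(1)}$.
Shrinking the ball, we have on it
\begin{equation}\label{local}
\Phi(\ba(y,p))=y+h(y,p),\qquad\pi a(y,p)=p,\qquad
\|\ba-\ba_\sigma\|_3+|h|\le1/K .
\end{equation}
Let $\cJ(y,p)$ be the determinant of the $2\times2$ matrix $\partial_ph(y,p)$.
Any vector in the kernel of $\Phi'(\ba(y,p))$ has the form
$\partial_p\ba\cdot\dot p$ with $\partial_ph\cdot\dot p=0$. So $\ba(y,p)$ is
regular when $\cJ(y,p)\ne0$.

\subsection{The two remaining directions}
\begin{Proposition}\label{jac}
There is an absolute constant $C_0$ such that the following holds with
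$\delta=K^{-C_0}$. There is a smooth one-form $e$ orthogonal to $\cH$, with
$\|e\|_0=1$ and $\|e\|_k\le K^{O(1)}$ for each $k$, such that
$$\partial_z^2\cJ(y+ze,p)\ge\delta\qquad
\text{whenever }\|y\|_2,\ |z|,\ |p-p_0|\le\delta .$$
\end{Proposition}

\begin{proof}
Consider the map $a\mapsto(d^*a,\star F_{A_0+a},\pi a)$ on even one-forms on
$\T$, with values in pairs of even sections and $\cH$. Its derivative at $0$ is
an isomorphism by Hodge theory. So its derivative at $a_\sigma$ has index zero,
and it is injective by Proposition \ref{linear}. Thus for $p$ near $p_0$ there is
a flat even $a(p)$ with $d^*a(p)=0$ and $\pi a(p)=p$. By uniqueness of the local
inverse, $\ba(0,p)=(a(p),0)$ and
\begin{equation}\label{zero}
h(0,p)=0 .
\end{equation}
Let $\tau(p)$ be the parallel section given by Proposition \ref{parallel}. It is
smooth in $p$, since the operator
$f\mapsto(d_{A_0+a(p)}f,\langle f\rangle)$ is smooth in $p$ and injective with
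closed range.

Differentiate at $p_0$ along a unit vector $\dot p$. We get
$$d_A\dot a=0,\quad d^*\dot a=0,\quad\pi\dot a=\dot p,\quad
d_A\dot\tau=-[\dot a,\tau],\quad\langle\dot\tau\rangle=0 .$$
By Proposition \ref{linear}, (\ref{poincare}) and elliptic estimates,
$\|\dot\tau\|_k\le K^{O(1)}$ for each $k$. We claim that
\begin{equation}\label{lower}
\|\dot\tau\|_0\ge K^{-O(1)}.
\end{equation}
Put $\varepsilon=\|\dot\tau\|_2$. Write $\dot a=\beta\tau+a'$, where $\beta$ is a
real one-form and $a'$ is pointwise orthogonal to $\tau$. Then
$a'=-|\tau|^{-2}[\tau,d_A\dot\tau]$, so $\|a'\|_1\le K^{O(1)}\varepsilon$. The
equations for $\dot a$ become
$$(d\beta)\tau=-d_Aa',\qquad
(d^*\beta)\tau-\sum_j\beta_j\partial_j\tau=-d^*a' .$$
Since $\partial_j\tau$ is orthogonal to $\tau$, each of $d\beta$, $d^*\beta$ and
$\sum\beta_j\partial_j\tau$ has $L^2$ norm at most $K^{O(1)}\varepsilon$. If
$\bar\beta$ is the mean of $\beta$, the same bound then holds for
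$\beta-\bar\beta$ and for $\sum\bar\beta_j\partial_j\tau$. By the last assertion
of Proposition \ref{parallel}, $|\bar\beta\cdot\nu|\le K^{O(1)}\varepsilon$ for
$\nu\in S$. Using two points of $S$ and (\ref{wedge}), we obtain
$|\bar\beta|\le K^{O(1)}\varepsilon$. Hence
$1=|\pi\dot a|\le K^{O(1)}\varepsilon$. The inequality
$\|\dot\tau\|_2^2\le\|\dot\tau\|_0\|\dot\tau\|_4$ now proves (\ref{lower}).

Let $e_j=\partial_{p_j}\tau(p_0)$ and $e=e_1dx_1+e_2dx_2$. This form is even and
orthogonal to $\cH$. Formula (\ref{obstr}), at the flat connection $A_0+a(p)$,
gives
$$\partial_zh_j(ze,p)|_{z=0}=-\int_\T e_j\cdot\tau(p).$$
So at $z=0$, $p=p_0$, the matrix $-\partial_z\partial_ph$ is the Gram matrix of
$e_1,e_2$. By (\ref{zero}), $\partial_ph=0$ there. Therefore
$$\partial_z^2\cJ(ze,p_0)|_{z=0}=2\det\Big(\int_\T e_j\cdot e_k\Big)
\ge K^{-O(1)}$$
by (\ref{lower}). Normalizing $e$ changes the bounds only by factors $K^{O(1)}$.
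The third derivatives of $\cJ$ are bounded by $K^{O(1)}$, so the lower bound
persists on a neighborhood of size $K^{-O(1)}$. Only finitely many Sobolev norms,
of fixed orders, enter this estimate, so $C_0$ is absolute.
\end{proof}

\subsection{The measure is infinite}
\begin{proof}[Proof of Theorem \ref{infinite}]
Let $s\ge2$ and $t>0$; the constants $c,C$ may now depend on $s$ and $t$. Fix a
good $\sigma$. Apply Proposition \ref{slice} to $E=\R e\oplus\cH$, and write
$$\eta=\eta'+ze+\zeta,\qquad z\in\R,\quad\zeta\in\cH .$$
Let $z_0=\min(\delta,\|e\|_{2s}^{-1})$, so that $z_0\ge K^{-C}$. On the set
$|z|\le z_0$, $|\zeta|\le1$, the density of $(z,\zeta)$ is at least $c$.

Suppose that $\|\eta'\|_2\le\delta$ and $|z|\le z_0$. By (\ref{local}), every
$p$ with
$$|p-p_0|<\delta,\qquad h(\eta'+ze,p)=\zeta,\qquad\cJ(\eta'+ze,p)\ne0$$
gives a regular solution of $\Phi(\ba)=\eta$ within $1/K$ of $\ba_\sigma$.
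Distinct $p$ give distinct solutions. Let $N_\sigma$ be the number of regular
solutions within $1/K$ of $\ba_\sigma$ in $H_3$. The area formula in the
variable $p$ shows that, on the event $\|\eta'\|_2\le\delta$,
$$\E(N_\sigma\mid\eta')\ge c\int_{|p-p_0|<\delta}\int_{-z_0}^{z_0}
|\cJ(\eta'+ze,p)|\,dz\,dp .$$
If $F''\ge\delta$ on $[-z_0,z_0]$, then $\int|F|\ge\delta z_0^3/16$, as one sees
by integrating the second difference of step $z_0/2$ over $|z|\le z_0/2$. So
Proposition \ref{jac} bounds the right side below by $K^{-C}$. By Propositions
\ref{slice} and \ref{small},
$$\E N_\sigma\ge K^{-C}\,\Pr(\|\eta\|_2\le K^{-C_0})
\ge\exp\big(-CK^{6C_0/(4s-7)}\log K\big).$$

Almost surely $\eta\in H_r$. By elliptic regularity our solutions then lie in
$H_{r+1}$, and the kernel of $\Phi'$ in $H_{r+1}$ lies in $H_3$. So they are
among the regular points counted in (\ref{count}). Solutions belonging to
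different $\sigma$ are distinct. By Propositions \ref{lattice} and \ref{good}
there are at least $2^{cD-1}$ good $\sigma$. Hence, for all large $D$,
$$\mu_{M,SU(2)}^{s,t,A_0}(1)\ge
\exp\big(cK^{1/100}-CK^{6C_0/(4s-7)}\log K\big).$$
Take $s_0=150C_0+2$. For $s\ge s_0$ we have $6C_0/(4s-7)<1/100$, and the right
side tends to infinity with $D$.
\end{proof}

\section{Conclusions}\label{concl}

\subsection{The source of the divergence}
The solutions counted above approach flat connections in $H_3$ as $D\to\infty$,
and flat connections form a compact set modulo gauge transformations. What grows
is their distance from $A_0$ in the Coulomb slice. The divergence is thus caused
by using the entire slice, and a compactness theorem modulo gauge
transformations cannot prevent it.

\subsection{The Casson invariant}
In the examples of Theorem \ref{infinite} no function of modulus one is
integrable. So the partition function of \cite[Conjecture 3.19]{W} cannot be
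defined in general as an integral against the measure. The part of that
conjecture concerning the Casson invariant assumes that $M$ is an integral
homology sphere and that $A_0$ is isolated. Our construction starts from a large
$A_0$-harmonic one-form and does not apply there. We neither prove nor disprove
finiteness in that case.

\subsection{The range of $s$}
Theorem \ref{finite} covers all the parameters allowed in \cite{W}. In Theorem
\ref{infinite} we use large $s$ to make small noise sufficiently likely. We
expect the mass to be infinite also for $1<s<s_0$ and for every $L$, but have
not proved this.

\end{document}
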